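\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Fsk}{\mathbf{Fsk}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\cs}{\mathcal S}
\newcommand{\cc}{\mathcal C}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}

\begin{document}

\title{Skew monoidal categories, trees, and planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the morphisms of the free skew monoidal category $\Fsk$ on one object correspond bijectively to directed trees assembled from three kinds of vertex. There is no correctness condition: every such tree occurs exactly once, and it determines the domain and codomain of its morphism. The proof rests on a unique factorisation in which the right unit maps come first and the left unit maps last. As applications we show that there are exactly
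\[ \frac{2\,(4g+3k-3)!}{g!\,k!\,(3g+2k-1)!} \]
morphisms with $g$ generators and $k$ units, and that the morphisms of the initial skew monoidal category are in bijection with rooted non-separable planar maps.
\end{abstract}

\maketitle

\section{Introduction}

A skew monoidal category has a tensor product $(A,B)\mapsto AB$ and a unit object $I$, related by natural transformations
\[ \xymatrix @R0pc {
(AB)C \ar[r]^{\alpha} & A(BC) \\
IA \ar[r]^{\lambda} & A \\
A \ar[r]^{\rho} & AI } \]
which obey Mac~Lane's five axioms but need not be invertible. Szlach\'anyi \cite{Szlachanyi} introduced the notion in order to describe bialgebroids. It is also the setting for relative monads \cite{ACU}, and for various tensor products in 2-dimensional universal algebra \cite{Bourke}.

Without invertibility, two parallel composites of structure maps may differ, and two bracketings of the same letters may not be joined by any. The coherence problem is then to say what formal composites there are. In other words, it is to determine the morphisms of the free skew monoidal category $\Fsk$ on one object $X$.

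Lack and Street \cite{LS} constructed a faithful functor from $\Fsk$ to a category of finite ordinals. Bourke and Lack \cite{BL} found explicit inequalities which decide whether a map of ordinals comes from a morphism between two given words. Uustalu, Veltri, and Zeilberger \cite{UVZ} identified the morphisms with the focused derivations in a sequent calculus. These results allow one to test or to search for morphisms once a domain and codomain have been chosen. They do not tell us how many morphisms there are.

Much more is known when the unit is left out. By a theorem of Laplaza \cite{Laplaza}, the morphisms are then the intervals in the Tamari lattices. Chapoton \cite{Chapoton} counted these, and found the product formula which Tutte \cite{Tutte62} had obtained for planar triangulations. Bernardi and Bonichon \cite{BB} explained this by a bijection, and Zeilberger \cite{Zeilberger} derived the formula from a coherence theorem. More recently Fang, Fusy, and Nadeau \cite{FFN} gave a direct bijection between Tamari intervals and the blossoming trees of Poulalhon and Schaeffer \cite{PS}. We know of no counterpart to these results in the presence of the unit, although the unit is the reason why diagrams fail to commute.

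Our main goal is to give such a parametrisation for the whole of $\Fsk$. Define a \emph{skew tree} to be a finite tree with directed edges, in which the incoming edges at each vertex are linearly ordered, as are the outgoing edges, and in which each vertex has one of three types:
\begin{itemize}
\item a vertex of type $\wh$ has exactly one outgoing edge;
\item a vertex of type $\bl$ has exactly one incoming edge;
\item a vertex of type $X$ is unrestricted.
\end{itemize}
We prove in Theorem~\ref{thm:main} that \emph{the morphisms of $\Fsk$ are in bijection with the isomorphism classes of skew trees}. The vertices of the three types are the units of the domain, the units of the codomain, and the generators. A skew tree has no root, its vertices are not ordered, and no words or bracketings are attached to it. The domain and codomain are recovered from the tree.

The key step is a new normal form. The descriptions in \cite{LS,BL} follow the epi-mono factorisation of ordinal maps, and so apply $\lambda$ before $\rho$. We do the opposite. We first create every unit of the codomain, then reassociate, and finally destroy every unit of the domain. If each unit map is applied as far out as possible, this factorisation exists and is unique (Theorem~\ref{thm:normal}). It turns a morphism into a Tamari interval on a longer string of letters, subject only to conditions on individual letters, and these become the conditions on vertices above under the bijection of \cite{FFN}. The argument uses only the axioms and Laplaza's theorem, so it also gives a short new proof of the faithfulness theorem of \cite{LS}.

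As a first application, we count the morphisms. Say that a morphism has $g$ generators and $k$ units if $X$ occurs $g$ times in its domain, while $I$ occurs $k$ times in its domain and codomain together. Theorem~\ref{thm:count} says that the number of these is
\[ \frac{2\,(4g+3k-3)!}{g!\,k!\,(3g+2k-1)!}. \]
The case $k=0$ is Chapoton's formula. The case $g=0$ is another formula of Tutte \cite{Tutte63}, which counts rooted non-separable planar maps with $k$ edges. As a second application, we explain this by an explicit bijection (Theorem~\ref{thm:maps}). Thus these planar maps are the morphisms of the initial skew monoidal category, and the symmetry exchanging $\lambda$ with $\rho$ becomes planar duality.

\section{Background on the free skew monoidal category}

In this section we fix our notation and recall the few facts that we need.

\subsection{The axioms}

We write the tensor product by juxtaposition, both for objects and for morphisms. The axioms for a skew monoidal category are as follows.
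\begin{align}
\alpha_{A,B,CD}\circ\alpha_{AB,C,D} &= (1_A\alpha_{B,C,D})\circ\alpha_{A,BC,D}\circ(\alpha_{A,B,C}1_D) \label{ax:pent}\\
\lambda_{AB}\circ\alpha_{I,A,B} &= \lambda_A 1_B \label{ax:l}\\
\alpha_{A,B,I}\circ\rho_{AB} &= 1_A\rho_B \label{ax:r}\\
(1_A\lambda_B)\circ\alpha_{A,I,B}\circ(\rho_A 1_B) &= 1_{AB} \label{ax:mid}\\
\lambda_I\circ\rho_I &= 1_I \label{ax:unit}
\end{align}

\subsection{Words and steps}

The objects of $\Fsk$ are the \emph{words}: $X$ and $I$ are words, and if $A$ and $B$ are words then so is $AB$, bracketed as necessary. By a \emph{letter} or a \emph{subword} we always mean a particular occurrence. A letter $X$ is called a \emph{generator} and a letter $I$ a \emph{unit}. A subword of the form $AB$ is called a \emph{product}, with \emph{left factor} $A$ and \emph{right factor} $B$. Any two subwords are nested or disjoint.

The subwords which end with a given letter form a chain, in which each member is the right factor of the next. The largest of them is therefore the only one which is not a right factor. Similarly, among the subwords which begin with a given letter, the largest is the only one which is not a left factor.

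A \emph{step} is a morphism obtained by applying $\alpha$, $\lambda$, or $\rho$ to one subword and tensoring with identities. We speak of $\alpha$-steps, $\lambda$-steps, and $\rho$-steps. A $\rho$-step \emph{creates} a unit and a $\lambda$-step \emph{destroys} one. A \emph{path} is a composable sequence of steps, possibly empty. Every morphism of $\Fsk$ is the composite of a path.

No step changes the number of generators. Thus $\Fsk$ is the disjoint union of the full subcategories $\cs_g$ of words with $g$ generators. As explained in \cite{BL}, these make up the operad for skew monoidal categories, so that the free skew monoidal category on a category $\cc$ is
\begin{equation}\label{eq:free}
\sum_{g\ge0}\cs_g\times\cc^g.
\end{equation}
In particular, $\cs_0$ is the initial skew monoidal category.

\subsection{The Tamari order}

We write $V\le W$ if there is a path of $\alpha$-steps from $V$ to $W$. The bracketings of a fixed string of $N$ letters, with this order, form the Tamari lattice $\Tam_N$. An \emph{interval} is a pair $V\le W$. The following is a consequence of the pentagon \eqref{ax:pent}.

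\begin{theorem}[Laplaza \cite{Laplaza}]\label{thm:Laplaza}
If $V\le W$, then all paths of $\alpha$-steps from $V$ to $W$ have the same composite.
\end{theorem}

We call this composite the \emph{Tamari morphism} from $V$ to $W$.

To \emph{delete} a letter $a$ from a word with at least two letters is to replace the product $aB$ or $Ba$ by $B$.

\begin{lemma}\label{lem:Tamari}
Suppose that $V\le W$, and that there are at least two letters.
\begin{enumerate}
\item[(i)] The inequality persists if the same letter is deleted from $V$ and $W$.
\item[(ii)] A letter which is a left factor in $V$ is a left factor in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider one step, which replaces $(AB)C$ by $A(BC)$. Deleting a letter turns this into an identity if the letter is the whole of $A$, $B$, or $C$, and into an $\alpha$-step otherwise. For (ii), the only letter which can change sides is $B$, if $B$ is a letter, and it passes from right to left.
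\end{proof}

\subsection{Duality}

The opposite of a skew monoidal category is skew monoidal for the reversed tensor product. Hence there is a contravariant involution of $\Fsk$ which reflects each word, sends $\alpha$-steps to $\alpha$-steps, and exchanges $\lambda$-steps with $\rho$-steps. We refer to this as \emph{duality}.

\subsection{Ordinals}\label{sect:ordinals}

Let $\Ord_\bot$ be the category of finite non-empty ordinals and maps preserving the order and the least element. It is skew monoidal under ordinal sum, with the one-element ordinal as unit \cite[Section~3]{LS}. Here $\alpha$ is the identity, $\lambda$ is the surjection identifying the first two elements, and $\rho$ is the injection omitting the last element.

There is therefore a strict monoidal functor
\[ U\colon\Fsk\to\Ord_\bot \]
which sends each word to its ordered set of letters. It sends an $\alpha$-step to an identity, a $\rho$-step to the injection omitting the created unit, and a $\lambda$-step to the surjection which merges the destroyed unit with the next letter.

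\section{Factorisations revisited}\label{sect:normal}

In this section we show that each morphism of $\Fsk$ has a canonical expression as a sequence of $\rho$-steps, followed by a Tamari morphism, followed by a sequence of $\lambda$-steps.

\subsection{Outer steps}

There are in general several $\rho$-steps which create a unit immediately after a given letter, one for each subword ending with that letter. We single out one of them.

\begin{definition}
A $\rho$-step replacing $B$ by $BI$ is \emph{outer} if $B$ is not a right factor. Dually, a $\lambda$-step replacing $IB$ by $B$ is \emph{outer} if $IB$ is not a left factor.
\end{definition}

Thus for each letter $a$ of $W$ there is exactly one outer $\rho$-step out of $W$ which creates a unit just after $a$. There is also exactly one outer $\lambda$-step into $W$ which destroys a unit just before $a$.

We write $e_W(a)$ for the number of products in $W$ which end with $a$, and $b_W(a)$ for the number which begin with $a$.

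\begin{lemma}\label{lem:outer}
\leavevmode
\begin{enumerate}
\item[(i)] Every $\rho$-step is equal to an outer $\rho$-step, creating a unit in the same place, followed by $\alpha$-steps.
\item[(ii)] If $W\to W'$ is an outer $\rho$-step creating the unit $t$, then $e_{W'}(t)=1$, and $e_{W'}(a)=e_W(a)$ for every other letter $a$.
\item[(iii)] If $t$ is a unit of $W'$ with $e_{W'}(t)=1$, and $W$ is obtained by deleting $t$, then there is an outer $\rho$-step $W\to W'$ creating $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho$ is applied to the right factor $B$ of a product $AB$. By \eqref{ax:r} we may instead apply it to $AB$ and follow this with an $\alpha$-step. Repeating this proves (i).

For (ii), let the step be applied to $B$. No subword properly containing $B$ ends where $B$ does, so all the products of $W$ keep their last letters. The only new product is $Bt$.

In (iii), the hypothesis says that $t$ is the right factor of a product $Bt$ which is not itself a right factor. The required step is applied to $B$.
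\end{proof}

\subsection{Moving and cancelling units}

We shall need to follow individual letters along a path. To do so, we give distinct names to the letters of the domain, and a fresh name to the unit created by each $\rho$-step. Two paths are \emph{equivalent} if they have the same named domain, the same named codomain, and the same composite in $\Fsk$.

\begin{lemma}\label{lem:move}
Suppose that a path creates the unit $t$. Then there is an equivalent path which creates the same units, destroys the same units, and begins with an outer $\rho$-step creating $t$.
\end{lemma}

\begin{proof}
Let $r$ be the step which creates $t$. We use induction on the number of steps before $r$. By Lemma~\ref{lem:outer}(i) we may suppose that $r$ is outer, without changing this number. If the number is zero we are done.

Otherwise let $h$ be the step immediately before $r$. It will suffice to write $r\circ h=h'\circ r'$, where $r'$ is a $\rho$-step creating $t$, and $h'$ is a step of the same kind as $h$ which creates or destroys the same unit, if any.

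Let $D$ be the subword produced by $h$, and let $B$ be the subword to which $r$ is applied. If $B$ and $D$ are disjoint, use functoriality of the tensor product. If $B$ contains $D$, use naturality of $\rho$.

The remaining possibility is that $B$ is a proper subword of $D$. Now $D$ has the form
\[ A_1(A_2A_3), \qquad A_1, \qquad\text{or}\qquad A_1I, \]
according as $h$ is an instance of $\alpha_{A_1,A_2,A_3}$, of $\lambda_{A_1}$, or of $\rho_{A_1}$. The only proper subwords of $D$ not contained in some $A_i$ are $A_2A_3$ in the first case and the final $I$ in the third. These are right factors, whereas $B$ is not. So $B$ is contained in some $A_i$, and we use naturality of $\alpha$, $\lambda$, or $\rho$ in that variable.
\end{proof}

Dually, any chosen $\lambda$-step can be moved to the end of a path and made outer. We record a special case.

\begin{lemma}\label{lem:monotone}
Suppose that $V\le W$. Let $V'\to V$ be a $\lambda$-step, and let $W'\to W$ be the outer $\lambda$-step which destroys a unit in the same place. Then $V'\le W'$, and the square
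\[ \xymatrix{ V' \ar[r] \ar[d] & W' \ar[d] \\ V \ar[r] & W } \]
commutes, where the horizontals are Tamari morphisms.
\end{lemma}

\begin{proof}
By the dual of Lemma~\ref{lem:move}, a path representing $V'\to V\to W$ with just this one $\lambda$-step and no $\rho$-step is equivalent to a path of $\alpha$-steps followed by an outer $\lambda$-step destroying the same unit. Since $\alpha$-steps do not change the order of the letters, this last step is $W'\to W$.
\end{proof}

Next we remove a unit which is created only to be destroyed.

\begin{lemma}\label{lem:cancel}
Consider a path $V\to V'\to W'\to W$ consisting of a $\rho$-step creating $t$, then some $\alpha$-steps, and then a $\lambda$-step destroying $t$. This path is equivalent to a path of $\alpha$-steps.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:outer}(i) and its dual, we may suppose that the first and last steps are outer. Deleting $t$ from $V'\le W'$ gives $V\le W$ by Lemma~\ref{lem:Tamari}(i).

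The letter $t$ is not first, since it is created by $\rho$, and not last, since it is destroyed by $\lambda$. It therefore lies between two consecutive letters $a$ and $c$ of $V$. The smallest subword of $V$ containing both is a product $BC$, where $B$ is the largest subword ending with $a$ and $C$ is the largest beginning with $c$. Thus $V'$ is obtained from $V$ by replacing $BC$ with $(Bt)C$. Let $V''$ be obtained by replacing it with $B(tC)$ instead, and consider the diagram
\[ \xymatrix{
V' \ar[r]^{\alpha} & V'' \ar[r] \ar[d]^{\lambda} & W' \ar[d]^{\lambda} \\
V \ar[u]^{\rho} \ar@{=}[r] & V \ar[r] & W. } \]
The left square commutes by \eqref{ax:mid}. The right square exists and commutes by Lemma~\ref{lem:monotone}. By Theorem~\ref{thm:Laplaza}, the top row is the composite of the given $\alpha$-steps. So the composite of the given path is the Tamari morphism $V\to W$.
\end{proof}

\subsection{Marked intervals}

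We can now describe the data which will classify morphisms.

\begin{definition}\label{def:marked}
A \emph{marked interval} consists of a non-empty string in the symbols $X$, $\wh$, and $\bl$, together with two bracketings $P\le Q$ of that string, such that
\begin{enumerate}
\item[(i)] $e_P(t)=1$ for each letter $t$ of type $\bl$;
\item[(ii)] $b_Q(s)=1$ for each letter $s$ of type $\wh$.
\end{enumerate}
\end{definition}

We regard $P$ and $Q$ as objects of $\Fsk$ by reading both $\wh$ and $\bl$ as $I$. The first letter cannot have type $\bl$, and the last cannot have type $\wh$. So we may form a word $S$ by deleting the letters of type $\bl$ from $P$, and a word $T$ by deleting those of type $\wh$ from $Q$.

By parts (ii) and (iii) of Lemma~\ref{lem:outer}, there is a path of outer $\rho$-steps from $S$ to $P$ which creates the letters of type $\bl$ from left to right. Dually there is a path of outer $\lambda$-steps from $Q$ to $T$ which destroys the letters of type $\wh$ from left to right. Together with the Tamari morphism, these give a composite
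\[ \xymatrix{ S \ar[r] & P \ar[r] & Q \ar[r] & T } \]
which we call the \emph{value} of the marked interval.

\begin{theorem}\label{thm:normal}
Every morphism of $\Fsk$ is the value of a unique marked interval.
\end{theorem}

\begin{proof}
Let $f\colon S\to T$ be a morphism.

\subsubsection*{Step 1: every unit of $S$ may be destroyed}
Choose a path with composite $f$. For each unit of $S$, insert the two steps $I\to II\to I$ at the start of the path. By \eqref{ax:unit} this does not change the composite. The first of the two steps creates the right-hand letter, and the second destroys the left-hand letter, which is the original one. We obtain a path which destroys every unit of $S$. It follows that every unit of $T$ is created along this path.

\subsubsection*{Step 2: no unit need be both created and destroyed}
Suppose that $t$ is both created and destroyed. Use Lemma~\ref{lem:move} to bring one $\rho$-step to the front, then apply it again to the rest of the path, and so on, dealing with the step which creates $t$ last. What is left after the $\rho$-steps consists of $\alpha$-steps and $\lambda$-steps. Treat this in the dual way, again dealing with $t$ last.

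Only $\alpha$-steps now separate the creation of $t$ from its destruction, so Lemma~\ref{lem:cancel} removes both. The other units are created and destroyed as before. By repeating this, we reach a path which creates precisely the units of $T$ and destroys precisely the units of $S$.

\subsubsection*{Step 3: existence}
Rearrange the path once more as in Step 2. We can make it begin with outer $\rho$-steps creating the units of $T$ from left to right, and end with outer $\lambda$-steps destroying the units of $S$ from left to right. In between there is a path of $\alpha$-steps, say from $P$ to $Q$. Mark the units of $S$ with $\wh$ and those of $T$ with $\bl$. By Lemma~\ref{lem:outer}(ii) and its dual, this gives a marked interval, and its value is $f$.

\subsubsection*{Step 4: uniqueness}
Suppose that $f$ is the value of a marked interval $P\le Q$. The letters of $T$ are the letters of the string which are not of type $\wh$. By Section~\ref{sect:ordinals}, the map $U(f)$ sends each letter of $S$ to the first letter of $T$ at or after it in the string.

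The string can therefore be recovered as follows. Take the letters of $T$, writing $\bl$ for $I$. Immediately before each letter $c$, insert one $\wh$ for each unit of $S$ which $U(f)$ sends to $c$.

An outer $\rho$-step out of a given word is determined by the place where it creates its unit. Hence $P$ is determined by $S$ and the string, and dually $Q$ is determined by $T$ and the string.
\end{proof}

\begin{remark}\label{rmk:faithful}
Step 4 recovers the marked interval from $S$, $T$, and $U(f)$ alone. Thus $U$ is faithful, which is the coherence theorem of Lack and Street \cite{LS}.
\end{remark}

\section{Morphisms as trees}\label{sect:trees}

A marked interval still involves one global condition, namely $P\le Q$. In this section we remove that condition, along with the string and its bracketings.

\subsection{The graph of a pair of bracketings}

An \emph{ordered graph} will mean a finite directed graph with, at each vertex, a linear order on the incoming edges and a linear order on the outgoing edges. Isomorphisms must preserve the directions and the orders. An \emph{ordered tree} is an ordered graph whose underlying undirected graph is a tree. The \emph{dual} of an ordered graph is obtained by reversing all the edges while keeping the orders.

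\begin{lemma}\label{lem:rigid}
An ordered tree has no non-identity automorphism.
\end{lemma}

\begin{proof}
An automorphism of a finite tree fixes a vertex or an edge, and since the edges are directed it must fix a vertex. If it fixes a vertex then it fixes each incident edge, because of the orders, and so fixes each neighbour.
\end{proof}

Let $P,Q\in\Tam_N$, with no inequality assumed. There are $N-1$ \emph{gaps} between consecutive letters. For a gap $j$, let $P_j$ be the product in $P$ whose two factors meet at $j$, and define $Q_j$ similarly.

\begin{definition}
The ordered graph $G(P,Q)$ has the letters as vertices and the gaps as edges. The edge $j$ runs from the first letter of $Q_j$ to the last letter of $P_j$. The edges into a vertex are ordered by inclusion of the $P_j$, and the edges out of a vertex by inclusion of the $Q_j$.
\end{definition}

Edges run from left to right, so there are no loops. By construction,
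\begin{equation}\label{eq:degrees}
\text{a letter $a$ has $e_P(a)$ incoming edges and $b_Q(a)$ outgoing edges.}
\end{equation}
In particular, $a$ has an incoming edge just when it is a right factor in $P$, and an outgoing edge just when it is a left factor in $Q$. Reflecting $P$ and $Q$ and exchanging them replaces $G(P,Q)$ by its dual.

Propositions~\ref{prop:tree} and~\ref{prop:layout} below are, in a different language, the bijection of Fang, Fusy, and Nadeau \cite{FFN}. The graph $G(P,Q)$ corresponds to their meandering diagram. An ordered tree corresponds to one of their bicoloured blossoming trees, in which two buds at each vertex separate the incoming from the outgoing edges. They construct the inverse by a closure operation in the plane. We give instead a short proof by induction, based on the following lemma.

\begin{lemma}\label{lem:pendant}
There is a bijection between
\begin{enumerate}
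\item[(a)] pairs $P',Q'\in\Tam_{N+1}$ with a chosen letter $v$ which, in $G(P',Q')$, has no incoming edge and exactly one outgoing edge;
\item[(b)] pairs $P,Q\in\Tam_N$ with a chosen letter $w$ and an integer $i$ satisfying $0\le i\le e_P(w)$.
\end{enumerate}
Under this bijection, $G(P',Q')$ is obtained from $G(P,Q)$ by adjoining the vertex $v$ and an edge $v\to w$, which is preceded by exactly $i$ of the edges into $w$. Furthermore, $P'\le Q'$ if and only if $P\le Q$.
\end{lemma}

\begin{proof}
The subwords of $P$ ending with $w$ form a chain $w=B_0\subset B_1\subset\dots\subset B_d$, where $d=e_P(w)$. So to give $w$ and $i$ is to give a subword $B=B_i$ of $P$.

The conditions in (a) say that $v$ is the left factor of a product $vB$ in $P'$, and of a product $vC$ in $Q'$ which is not itself a left factor. Delete $v$ to obtain $P$ and $Q$. Then $B$ is a subword of $P$, and $C$ is the largest subword of $Q$ which begins with the first letter of $B$. Conversely, given $P$, $Q$, and $B$, define $C$ in this way and replace $B$ by $vB$ and $C$ by $vC$. These constructions are mutually inverse.

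The products $vB$ and $vC$ both belong to the gap immediately after $v$. This gap is therefore an edge from $v$ to $w$, and the edges into $w$ which precede it are those belonging to $B_1,\dots,B_i$. The other gaps correspond, in order, to the gaps of the shorter string. Their products in $P'$ keep their last letters when $v$ is deleted, since none of them ends with $v$. Their products in $Q'$ keep their first letters, since none of them begins with $v$. Inclusions between products are also unchanged. This proves the claim about the graphs.

If $P'\le Q'$ then $P\le Q$ by Lemma~\ref{lem:Tamari}(i). For the converse, read $v$ as a unit. Then there is a $\lambda$-step $P'\to P$ and an outer $\lambda$-step $Q'\to Q$, both destroying $v$, and Lemma~\ref{lem:monotone} applies.
\end{proof}

There is a dual statement for a vertex with one incoming edge and no outgoing edge. Between them, the two statements cover all vertices of degree one.

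\begin{proposition}\label{prop:tree}
The graph $G(P,Q)$ is a tree if and only if $P\le Q$.
\end{proposition}

\begin{proof}
We use induction on the number $N$ of letters. Both conditions hold if $N=1$, so let $N\ge2$. If there is a vertex of degree one, then removing it does not affect whether the graph is a tree. The result then follows from Lemma~\ref{lem:pendant} or its dual and the inductive hypothesis.

If there is no vertex of degree one, the graph is not a tree. Since the $N$ degrees add up to $2N-2$, some vertex has degree zero. This letter is a left factor in $P$ and a right factor in $Q$, so $P\not\le Q$ by Lemma~\ref{lem:Tamari}(ii).
\end{proof}

\begin{proposition}\label{prop:layout}
For each ordered tree $D$, there is exactly one way to choose a pair $P,Q$ and an isomorphism $G(P,Q)\cong D$.
\end{proposition}

\begin{proof}
This is clear if $D$ has one vertex. Otherwise choose a vertex $v$ of degree one. By duality we may suppose that its edge is outgoing. Let $w$ be the head of this edge, and let $i$ be the number of edges into $w$ which precede it. These data are determined by $D$ and $v$, so Lemma~\ref{lem:pendant} gives a bijection between the choices for $D$ and the choices for the tree obtained by removing $v$. The result follows by induction.
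\end{proof}

\subsection{The correspondence}

\begin{definition}
A \emph{skew tree} is an ordered tree in which each vertex is given one of the types $X$, $\wh$, $\bl$, in such a way that each vertex of type $\wh$ has exactly one outgoing edge and each vertex of type $\bl$ has exactly one incoming edge. In either case this edge is called the \emph{principal edge} of the vertex. The \emph{dual} of a skew tree is the dual ordered tree, with the types $\wh$ and $\bl$ exchanged.
\end{definition}

Given a morphism $f$ of $\Fsk$, let $P\le Q$ be its marked interval. We write $\tau(f)$ for the graph $G(P,Q)$, with each vertex given the type of the corresponding letter. We can now prove our main result.

\begin{theorem}\label{thm:main}
The assignment $f\mapsto\tau(f)$ is a bijection from the set of all morphisms of $\Fsk$ to the set of isomorphism classes of skew trees, and it commutes with duality. For $f\colon S\to T$, the vertices of $\tau(f)$ of types $\wh$, $\bl$, and $X$ correspond respectively to the units of $S$, the units of $T$, and the generators of $S$.
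\end{theorem}

\begin{proof}
By Theorem~\ref{thm:normal}, morphisms correspond bijectively to marked intervals. By Propositions~\ref{prop:tree} and~\ref{prop:layout}, intervals correspond bijectively to isomorphism classes of ordered trees, and the letters are identified with the vertices in a unique way. By \eqref{eq:degrees}, an assignment of types to the letters satisfies the conditions of Definition~\ref{def:marked} just when it makes the tree into a skew tree. Each of these constructions commutes with duality, and the last statement follows from the definition of the value.
\end{proof}

In view of \eqref{eq:free}, this describes the morphisms of every free skew monoidal category.

\begin{corollary}
The morphisms of the free skew monoidal category on a category $\cc$ are in bijection with the isomorphism classes of skew trees whose vertices of type $X$ are labelled by morphisms of $\cc$. \qed
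\end{corollary}

\begin{example}
Here are the trees of some small morphisms. In each case all choices of the orders give isomorphic trees.
\[ \begin{array}{l@{\qquad}l}
1_X & X \\
1_I & \wh\to\bl \\
\lambda_X & \wh\to X \\
\rho_X & X\to\bl \\
1_{XX} & X\to X \\
1_{(XX)X} & X\leftarrow X\to X \\
\alpha_{X,X,X} & X\to X\to X \\
1_{X(XX)} & X\to X\leftarrow X
\end{array} \]
The two endomorphisms of $II$ are the identity and $\rho_I\circ\lambda_I$. Their marked intervals are
\[ ((\wh\bl)\wh)\bl\ \le\ \wh(\bl(\wh\bl)) \qquad\text{and}\qquad ((\wh\wh)\bl)\bl\ \le\ \wh(\wh(\bl\bl)), \]
and their trees are $\wh\to\bl\to\wh\to\bl$ and $\wh\to\wh\to\bl\to\bl$.
\end{example}

\begin{remark}
The inverse of $\tau$ is explicit. Build up the tree one vertex at a time, using Lemma~\ref{lem:pendant} and its dual to construct $P$ and $Q$, and then take the value. This also allows trees to be composed, since by Remark~\ref{rmk:faithful} it suffices to compose the underlying maps of ordinals. We do not have a description of composition by local operations on the trees.
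\end{remark}

\section{Counting the morphisms}\label{sect:count}

Let $c(g,k)$ be the number of morphisms in $\cs_g$ whose domain and codomain contain $k$ units between them. The two words have $2g+k$ letters in all, so $c(g,k)=0$ unless $2g+k\ge2$.

\subsection{The product formula}

The directions of the edges in a skew tree carry very little information beyond what can be seen at the individual vertices. We first make this precise.

Fix an undirected tree with at least two vertices, and declare each vertex to be either a generator or a unit. A \emph{local structure} at a vertex $v$ consists of a direction for each edge at $v$, the two linear orders at $v$, and, if $v$ is a unit, a type $\wh$ or $\bl$ compatible with the directions. To make the tree into a skew tree is to choose local structures so that the two ends of each edge agree about its direction.

Duality acts on the local structures at $v$. It reverses every edge at $v$, and so has no fixed points. We call its orbits the \emph{patterns} at $v$.

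\begin{lemma}\label{lem:patterns}
\leavevmode
\begin{enumerate}
\item[(i)] A pattern at a unit amounts to a linear order on all the edges at that vertex. Thus a unit of degree $d$ has $d!$ patterns.
\item[(ii)] A generator of degree $d$ has $(d+1)!/2$ patterns.
\item[(iii)] Each choice of a pattern at every vertex arises from exactly two skew tree structures, and these are dual to each other.
\end{enumerate}
\end{lemma}

\begin{proof}
At a unit, list the principal edge first, followed by the other edges in their given order. A local structure is freely determined by this list and the type, and duality changes only the type. This proves (i).

At a generator, a local structure is a list of the $d$ edges, cut in one of $d+1$ places into an incoming part and an outgoing part. There are $(d+1)!$ of these, which gives (ii).

For (iii), choose one of the two local structures in the pattern at some vertex. This directs the edges at that vertex, and so forces the choice at each neighbour. Continuing outwards, we make a choice at every vertex, and no conflict arises because there are no cycles.
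\end{proof}

\begin{theorem}\label{thm:count}
If $2g+k\ge2$ then
\[ c(g,k)=\frac{2\,(4g+3k-3)!}{g!\,k!\,(3g+2k-1)!}. \]
\end{theorem}

\begin{proof}
Let $N=g+k$. If $N=1$ then $(g,k)=(1,0)$, and both sides are $1$. Suppose that $N\ge2$, and fix a set of $N$ vertices, divided into $g$ generators and $k$ units. By Theorem~\ref{thm:main} and Lemma~\ref{lem:rigid}, the number of skew trees on this set is $g!\,k!\,c(g,k)$.

We use the classical refinement of Cayley's formula \cite[Section~5.3]{Stanley}. If the positive integers $d_v$ have sum $2N-2$, then the number of trees in which each vertex $v$ has degree $d_v$ is $(N-2)!/\prod_v(d_v-1)!$. Combining this with Lemma~\ref{lem:patterns} gives
\[ g!\,k!\,c(g,k)=2\,(N-2)!\sum_{(d_v)}\ \prod_{v\text{ a unit}}d_v\ \prod_{v\text{ a generator}}\binom{d_v+1}{2}, \]
where the sum is over all families of positive integers with $\sum_v(d_v-1)=N-2$. Now
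\[ \sum_{d\ge1}d\,s^{d-1}=(1-s)^{-2} \qquad\text{and}\qquad \sum_{d\ge1}\binom{d+1}{2}s^{d-1}=(1-s)^{-3}. \]
The sum is therefore the coefficient of $s^{N-2}$ in $(1-s)^{-(3g+2k)}$, which is
\[ \binom{3g+2k+N-3}{N-2}=\frac{(4g+3k-3)!}{(N-2)!\,(3g+2k-1)!}. \qedhere \]
\end{proof}

The first few values are as follows.
\[ \begin{array}{c|rrrrrr}
 & k=0 & 1 & 2 & 3 & 4 & 5 \\ \hline
g=0 & 0 & 0 & 1 & 2 & 6 & 22 \\
g=1 & 1 & 2 & 7 & 30 & 143 & 728 \\
g=2 & 1 & 8 & 55 & 364 & 2380 & 15504 \\
g=3 & 3 & 44 & 455 & 4080 & 33915 & 269192
\end{array} \]
The first column consists of Chapoton's numbers \cite{Chapoton}. The entry $c(1,2)=7$ counts one morphism of each of the forms $(II)X\to X$, $I(IX)\to X$, $X\to(XI)I$, $X\to X(II)$, $IX\to IX$, $XI\to XI$, and $IX\to XI$.

\subsection{Separating the domain from the codomain}

The trees also allow us to count the units of the domain and codomain separately. Let $F$ be the power series in which the coefficient of $x^iy^jz^g$ is the number of morphisms of $\cs_g$ with $i$ units in the domain and $j$ in the codomain.

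\begin{proposition}
We have
\[ F=\frac{xq}{1-p}+\frac{yp}{1-q}+\frac{z}{(1-p)(1-q)}-pq, \]
where $p$ and $q$ are the unique power series in $x,y,z$ without constant term such that
\begin{align*}
p&=\frac{x}{1-p}+\frac{yp}{(1-q)^2}+\frac{z}{(1-p)(1-q)^2},\\
q&=\frac{y}{1-q}+\frac{xq}{(1-p)^2}+\frac{z}{(1-p)^2(1-q)}.
\end{align*}
\end{proposition}

\begin{proof}
Give vertices of types $\wh$, $\bl$, $X$ the weights $x$, $y$, $z$. Cutting an edge of a skew tree leaves one piece with a loose outgoing edge and one with a loose incoming edge. Let $p$ and $q$ count pieces of these two kinds. A list of incoming edges at a vertex, with the pieces attached to them, is counted by $1/(1-p)$. It is counted by $1/(1-p)^2$ if one edge in the list is loose. The same holds for outgoing edges, with $q$ in place of $p$. The equations for $p$ and $q$ follow on distinguishing the type of the vertex at the loose edge, and they determine the coefficients recursively.

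In the same way, the first three terms in the formula for $F$ count skew trees with a chosen vertex, while $pq$ counts those with a chosen edge. A skew tree has no non-identity automorphisms, and has one more vertex than it has edges, so the difference counts each skew tree once.
\end{proof}

\section{Morphisms as planar maps}\label{sect:maps}

A \emph{rooted planar map} is a connected graph embedded in the oriented sphere, with a chosen directed edge, taken up to orientation-preserving homeomorphism. Multiple edges are allowed. A map with at least two edges is \emph{non-separable} if it has no loop and no cut vertex. Tutte \cite{Tutte63} showed that there are
\[ \frac{2\,(3n-3)!}{n!\,(2n-1)!} \]
rooted non-separable planar maps with $n\ge2$ edges. This is $c(0,n)$, and in this section we give a bijection to account for it.

\subsection{Synchronised intervals}

An interval $P\le Q$ in $\Tam_n$, where $n\ge2$, is \emph{synchronised} if the same letters are left factors in $P$ as in $Q$. In the usual terminology, $P$ and $Q$ have the same canopy. The following bijection is due to Fang and Pr\'eville-Ratelle \cite{FPR}, and its compatibility with duality to Fang \cite{Fang}.

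\begin{theorem}[\cite{FPR,Fang}]\label{thm:FPR}
For $n\ge2$ there is an explicit bijection between synchronised intervals on $n$ letters and rooted non-separable planar maps with $n$ edges. It carries the reflection of intervals to the duality of rooted maps.
\end{theorem}

Call an ordered tree \emph{alternating} if no vertex has both incoming and outgoing edges. A \emph{cherry} of a word is a subword with two letters. Two consecutive letters form a cherry just when the first is a left factor and the second a right factor. So the two words in a synchronised interval have the same cherries.

\begin{lemma}\label{lem:sync}
An interval $P\le Q$ on at least two letters is synchronised if and only if $G(P,Q)$ is alternating. In that case the cherries correspond to the edges which come first in the order at both of their ends.
\end{lemma}

\begin{proof}
A letter has both incoming and outgoing edges just when it is a right factor in $P$ and a left factor in $Q$. By Lemma~\ref{lem:Tamari}(ii), this is the only way in which an interval can fail to be synchronised.

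Let $j$ be the gap between consecutive letters $a$ and $c$. It comes first among the edges into its head just when the right factor of $P_j$ is a single letter; that is, when $c$ is a right factor in $P$. Dually, it comes first among the edges out of its tail just when $a$ is a left factor in $Q$. For a synchronised interval, these two conditions say that $ac$ is a cherry.
\end{proof}

\subsection{The initial skew monoidal category}

Define the \emph{size} of a morphism $f$ of $\cs_0$ to be the total number of letters in its domain and codomain. Define its \emph{rank} to be the cardinality of the image of $U(f)$.

\begin{lemma}\label{lem:rank}
The rank of a morphism $f$ of $\cs_0$ is the number of edges of $\tau(f)$ which are principal at both ends.
\end{lemma}

\begin{proof}
In the marked interval of $f$, the principal edge of a letter $\wh$ is the gap just after it, and that of a letter $\bl$ is the gap just before it. So the edges in question are the places where $\wh$ is immediately followed by $\bl$. Since $U(f)$ sends each $\wh$ to the next $\bl$, these places correspond to the elements of its image.
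\end{proof}

\begin{theorem}\label{thm:maps}
For $n\ge2$ there are explicit bijections, commuting with duality, between
\begin{enumerate}
\item[(a)] morphisms of size $n$ in the initial skew monoidal category $\cs_0$;
\item[(b)] synchronised intervals on $n$ letters;
\item[(c)] rooted non-separable planar maps with $n$ edges.
\end{enumerate}
The rank of a morphism is the number of cherries of the corresponding interval.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:FPR} we need only relate (a) and (b). By Theorem~\ref{thm:main}, the morphisms in (a) correspond to skew trees with $n$ vertices, none of type $X$. By Propositions~\ref{prop:tree} and~\ref{prop:layout} and Lemma~\ref{lem:sync}, the intervals in (b) correspond to alternating ordered trees with $n$ vertices.

A tree of either kind has an underlying undirected tree $E$, equipped with a single linear order on the edges at each vertex. For a skew tree this order is the pattern, in which the principal edge comes first. Each such $E$ underlies exactly two skew trees without generators, by Lemma~\ref{lem:patterns}. It also underlies exactly two alternating trees, since a tree has exactly two proper 2-colourings. In each case the two structures are dual, so they give opposite directions to every edge. It remains to match the two pairs canonically.

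Let $r$, $m$, and $r'$ be the numbers of edges of $E$ which come first at both ends, at just one end, and at neither end. Counting vertices gives $2r+m=n$, and counting edges gives $r+m+r'=n-1$. Thus $r'=r-1$. Call an edge \emph{pure} if it comes first at both ends or at neither. The number of pure edges is $2r-1$, which is odd.

Given a skew tree on $E$, exactly one of the two alternating trees on $E$ therefore agrees with it about the direction of a majority of the pure edges. This defines a bijection between the two pairs. It commutes with duality and with isomorphisms of trees, and so gives the required bijection between (a) and (b). By Lemmas~\ref{lem:sync} and~\ref{lem:rank}, both the rank and the number of cherries are equal to $r$.
\end{proof}

\subsection{Restoring the generators}

Finally we extend this description from $\cs_0$ to the whole of $\Fsk$.

\begin{corollary}\label{cor:general}
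Let $n=2g+k\ge2$. There are bijections between
\begin{enumerate}
\item[(a)] morphisms of $\Fsk$ with $g$ generators and $k$ units;
\item[(b)] morphisms $f$ of size $n$ in $\cs_0$ with a chosen $g$-element subset of the image of $U(f)$;
\item[(c)] synchronised intervals on $n$ letters with a chosen set of $g$ cherries.
\end{enumerate}
\end{corollary}

\begin{proof}
In a skew tree, replace each vertex of type $X$ by an edge $\wh\to\bl$. Attach its incoming edges to the new $\wh$ and its outgoing edges to the new $\bl$, keeping their orders. The new edge is principal at both ends. Conversely, edges which are principal at both ends are pairwise disjoint, and any set of them can be contracted to vertices of type $X$. The proof of Lemma~\ref{lem:rank} identifies such edges with the elements of the image, and the proof of Theorem~\ref{thm:maps} identifies them with the cherries.
\end{proof}

Theorem~\ref{thm:count} therefore determines the whole distribution of the rank.

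\begin{corollary}
If $n\ge2$ and $0\le 2g\le n$, then
\[ \sum_f\binom{\operatorname{rank}f}{g}=\frac{2\,(3n-2g-3)!}{g!\,(n-2g)!\,(2n-g-1)!}, \]
where $f$ runs over the morphisms of size $n$ in $\cs_0$. In particular, the average rank of such a morphism is $n(2n-1)/(9n-12)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:general} the sum is $c(g,n-2g)$. The average is the ratio of the cases $g=1$ and $g=0$.
\end{proof}

\end{document}
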